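\documentclass[11pt,a4paper]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathbb M}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\Leb}{\mathcal L^n}
\newcommand{\eps}{\varepsilon}
\newcommand{\wto}{\overset{*}{\rightharpoonup}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}\ }
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title{A short proof of the Kristensen--Lahti\\
lower semicontinuity theorem in $\BV$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kristensen and Lahti proved weak* lower semicontinuity in $\BV$ for
quasiconvex functionals of linear growth defined with respect to a Radon
measure $\mu$. We give a direct proof that uses no Young measures, no
relaxation formula and no earlier semicontinuity theorem. Apart from
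textbook facts, its only input is Alberti's rank-one theorem, which the
original proof also uses. The proof shows in addition that the hypothesis
$\Leb\ll\mu$ and the nonnegativity of the integrand are unnecessary.
\end{abstract}

\section{Introduction}

Let $\M=\R^{N\times n}$, with the Euclidean norm. We count $0$ as a
rank-one matrix. A locally bounded Borel function $g\colon\M\to\R$ is
\emph{quasiconvex} if $|B|\,g(A)\le\int_B g(A+\nabla\varphi)\,dx$ for all
$A\in\M$, all balls $B\subset\R^n$ and all
$\varphi\in W^{1,\infty}_0(B;\R^N)$. We write $D^{s,\mu}u$ for the part of
$Du$ that is singular with respect to $\mu$.

\begin{theorem}\label{thm}
Let $\Omega\subset\R^n$ be a bounded Lipschitz domain with inner normal
$\nu_\Omega$, and let $\mu$ be any finite positive Radon measure on
$\Omega$. Suppose that $F\colon\Omega\times\M\to\R$ satisfies:
\begin{itemize}
\item[(i)] $F(\cdot,A)$ is $\mu$-measurable for each $A$, $F(x,\cdot)$ is
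quasiconvex for each $x$, and $|F(x,A)|\le M(1+|A|)$ for a constant $M$;
\item[(ii)] the limit $F^\infty(x,A)$ of $F(x',tA')/t$, as
$\Omega\ni x'\to x$, $A'\to A$ and $t\to\infty$, exists and is continuous
on $\overline\Omega\times\M$.
\end{itemize}
Then the functional
\begin{align*}
\mathcal F(u)={}&\int_\Omega F\Big(x,\frac{dDu}{d\mu}\Big)\,d\mu
+\int_\Omega F^\infty\Big(x,\frac{dD^{s,\mu}u}{d|D^{s,\mu}u|}\Big)\,
d|D^{s,\mu}u|\\
&+\int_{\partial\Omega}F^\infty\Big(x,\frac{u}{|u|}\otimes\nu_\Omega\Big)
|u|\,d\mathcal H^{n-1}
\end{align*}
is sequentially weakly* lower semicontinuous on $\BV(\Omega;\R^N)$.
\end{theorem}

\paragraph{Previous results.}
For $\mu=\Leb$, results of this type are due to Ambrosio and Dal Maso
\cite{ADM} and to Fonseca and M\"uller \cite{FM}. Kristensen and Rindler
treated signed integrands \cite{KR1} and measurable dependence on $x$
\cite[Theorem 10]{KR2}. Later proofs and extensions, such as
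\cite{R,ADR}, also have Lebesgue measure as the reference measure. General
measures were studied for growth $p>1$ in \cite{ABF}.

The best previous result for linear growth and general $\mu$ is that of
Kristensen and Lahti \cite[Theorem 1.1]{KL}. It is Theorem~\ref{thm} under
the additional hypotheses $F\ge0$ and $\Leb\ll\mu$. Theirs is the only
proof I know of, and it has three stages.
\begin{enumerate}
\item They prove a lower bound for a special class of $x$-independent
integrands. The absolutely continuous part of $\mu$ is treated with
generalized Young measures and the Jensen inequalities of \cite{KR2},
which already contain the case $\mu=\Leb$. The singular part is treated
with Young measures relative to $\mu$ and the theorems of Alberti \cite{A}
and Kirchheim--Kristensen \cite{KK}. A covering argument joins the two.
\item They approximate by special integrands, and build recovery sequences
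using area-strict approximation and Reshetnyak's continuity theorem. This
gives a relaxation formula.
\item From that formula they derive Jensen inequalities for Young measures
relative to $\mu$, with exceptional sets independent of the integrand.
These give the theorem.
\end{enumerate}

\paragraph{What is new.}
We replace these stages by one differentiation argument. We choose a
measure $\sigma$, adapted to the given sequence, for which the three terms
of $\mathcal F(u_j)$ become a single integral $\int G(x,w_j)\,d\sigma$.
At a Lebesgue point of $\sigma$ we freeze $x$. We then conclude with an
affine function at singular points and with a cut-off at regular points.
The unboundedness of $d\mu/d\Leb$, singled out in \cite{KL} as the main
difficulty, appears only as the integrable error $C_\eps\theta(x)$ in
\eqref{eq:G}, and is harmless at Lebesgue points.

The hypothesis $\Leb\ll\mu$ is needed for the relaxation formula of
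\cite{KL}, which we neither use nor reprove. Whether it is needed for
lower semicontinuity is left open at the end of \cite[Section 3.3]{KL}.
Theorem~\ref{thm} shows that it is not.

\paragraph{Borrowed ideas.}
Differentiating the limit of the energies is the blow-up method of Fonseca
and M\"uller (see \cite{FM}), and the cut-off argument is standard. The
homogeneous form $\theta F(A/\theta)$ is classical for convex functions of
measures \cite{GS}. From \cite{KL} we keep the extension by zero, and the
idea of combining a common direction $\eta$ for all the singular parts with
the theorem of \cite{KK}. The case of that theorem which we need is proved
within Lemma~\ref{lem:affine}, by what is in essence the argument of
\cite{KK}.

\paragraph{Results used without proof.}
Besides basic measure theory and convexity, we use the following.
\begin{itemize}
\item[(T1)] A quasiconvex $g$ with $|g|\le M(1+|\cdot|)$ is rank-one convex
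and $L$-Lipschitz, where $L=L(M,N,n)$
\cite[Proposition 5.41]{AFP}, \cite[Lemma 2.2]{BKK}.

\item[(T2)] If $\sigma$ is a finite positive Radon measure on $\R^n$ and
$f\in L^1(\sigma)$, then $\sigma$-a.e.\ point is a Lebesgue point of $f$
with respect to $\sigma$. If Radon measures satisfy $m_j\wto m$ and
$|m_j|\le\gamma_j\wto\gamma$, then $|m|\le\gamma$, and $m_j(B)\to m(B)$
for every ball with $\gamma(\partial B)=0$
\cite[Corollary 2.23, Proposition 1.62]{AFP}.

\item[(T3)] Extension by zero is bounded from $\BV(\Omega;\R^N)$ to
$\BV(\R^n;\R^N)$, and adds
$u\otimes\nu_\Omega\,\mathcal H^{n-1}|_{\partial\Omega}$ to $Du$. If
$u\in\BV$ and $\nabla u=dDu/d\Leb$, then for $\Leb$-a.e.\ $x_0$ the affine
map $a(x)=u(x_0)+\nabla u(x_0)(x-x_0)$ satisfies
\begin{equation}\label{eq:diff}
\int_{B(x_0,r)}|u-a|\,dx=o(r^{n+1})\qquad\text{as }r\to0.
\end{equation}
See \cite[Theorems 3.83 and 3.87, Corollary 3.89]{AFP}.

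\item[(T4)] (Alberti \cite{A}; see \cite{MV} for a short proof.) If
$v\in\BV(\R^n;\R^m)$ and $Dv=\nabla v\,\Leb+z\tau$ with a positive measure
$\tau\perp\Leb$, then $z$ is rank-one $\tau$-a.e.
\end{itemize}

\section{Two lemmas on a single integrand}

In this section $g\colon\M\to\R$ is quasiconvex and $L$-Lipschitz, and
$g^\infty(A)=\lim_{t\to\infty}g(tA)/t$ exists for every $A$. Then
$g^\infty$ is $L$-Lipschitz, rank-one convex and positively
$1$-homogeneous. \emph{Sublinear} means subadditive and positively
$1$-homogeneous.

\begin{lemma}\label{lem:affine}
Let $\eta\in\R^n$, $V=\{\xi\otimes\eta:\xi\in\R^N\}$ and $A_0\in V$. There
is a linear function $P\colon\M\to\R$ such that $P\le g^\infty$ on $\M$ and
$g(A_0)+P(A-A_0)\le g(A)$ for all $A\in V$.
\end{lemma}

\begin{proof}
We first show that for each rank-one $E\ne0$, some linear minorant of
$g^\infty$ equals $g^\infty$ at $E$. Complete $E_1=E$ to a basis
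$E_1,\dots,E_d$ of $\M$ consisting of rank-one matrices. Put
$H_0=g^\infty$ and
\[
H_k(A)=\lim_{t\to\infty}\big(H_{k-1}(A+tE_k)-tH_{k-1}(E_k)\big),
\qquad k=1,\dots,d.
\]
Suppose that $H_{k-1}$ is $L$-Lipschitz, rank-one convex and positively
$1$-homogeneous. The expression in parentheses is then convex in $t\ge0$
and bounded in modulus by $L|A|$, hence nonincreasing. So the limit exists
and $H_k\le H_{k-1}$. Also $H_k$ inherits the three properties (for
homogeneity, rescale $t$). Moreover,
\[
H_k(A+sE_i)=H_k(A)+sH_{i-1}(E_i)\qquad(s\in\R,\ 1\le i\le k).
\]
For $i=k$ this follows by shifting $t$, and for $i<k$ it is inherited from
$H_{k-1}$. Thus $H_d$ is linear, $H_d\le g^\infty$ and
$H_d(E)=g^\infty(E)$.

Consequently the supremum $h$ of all linear minorants of $g^\infty$ is
finite and sublinear, and $h=g^\infty$ on $V$. Since $V$ consists of
rank-one matrices, $g|_V$ is convex. Let $p\colon V\to\R$ be a subgradient
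at $A_0$, so that $g(A_0+tZ)\ge g(A_0)+t\,p(Z)$ for $Z\in V$. Dividing by
$t\to\infty$ gives $p\le g^\infty=h$ on $V$. By Hahn--Banach, $p$ extends
to a linear $P\le h\le g^\infty$ on $\M$.
\end{proof}

\begin{lemma}\label{lem:test}
Let $\varphi\in\BV(\R^n;\R^N)$ have compact support in an open ball $B$,
and write $D\varphi=\nabla\varphi\,\Leb+z\tau$ with a positive measure
$\tau\perp\Leb$. Then for every $A_0\in\M$,
\[
|B|\,g(A_0)\le\int_B g(A_0+\nabla\varphi)\,dx+\int_B g^\infty(z)\,d\tau.
\]
\end{lemma}

\begin{proof}
Put
\[
q(Z)=\sup_{A\in\M,\ t>0}\frac{g(A+tZ)-g(A)}{t}.
\]
This function is finite and sublinear, and $g(A+Z)\le g(A)+q(Z)$. If $Z$
is rank-one, the quotient increases to $g^\infty(Z)$ as $t\to\infty$, so
$q(Z)=g^\infty(Z)$. By (T4), $q(z)=g^\infty(z)$ $\tau$-a.e.

Let $\rho_\delta$ be a standard mollifier. For small $\delta$, test
quasiconvexity with $\rho_\delta*\varphi$ to get
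\[
|B|\,g(A_0)\le\int_B g(A_0+\rho_\delta*\nabla\varphi)\,dx
+\int_B q\big(\rho_\delta*(z\tau)\big)\,dx.
\]
By Jensen's inequality and Fubini's theorem, the last integral is at most
$\int_B q(z)\,d\tau$. Now let $\delta\to0$, using that $g$ is Lipschitz and
$\rho_\delta*\nabla\varphi\to\nabla\varphi$ in $L^1$.
\end{proof}

\section{Proof of Theorem \ref{thm}}

By (T1), all the functions $F(x,\cdot)$ are $L$-Lipschitz with the same
$L$. Each $F^\infty(x,\cdot)$ is a locally uniform limit of functions
$F(x',t\,\cdot)/t$. So it is quasiconvex, $L$-Lipschitz and positively
$1$-homogeneous, and $|F^\infty(x,A)|\le M|A|$. For each $\eps>0$ there is
a constant $C_\eps$ such that
\begin{equation}\label{eq:F}
|F(x,A)-F^\infty(x,A)|\le\eps|A|+C_\eps\qquad\text{on }\Omega\times\M.
\end{equation}
Indeed, otherwise the left side exceeds $\eps|A_k|+k$ at some points
$(x_k,A_k)$, and $|A_k|\to\infty$ by linear growth. Along a subsequence
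$(x_k,A_k/|A_k|)$ converges, and dividing by $|A_k|$ contradicts (ii).

\step{Step 1. A single reference measure.}
Let $u_j\wto u_0$ in $\BV(\Omega;\R^N)$. Extend all these functions by
zero, and from now on let $Du_j$ denote the derivative on $\R^n$. A weakly*
convergent sequence is bounded in $\BV$, so by (T3) the measures $Du_j$
have bounded mass. They are supported in $\overline\Omega$, and
$Du_j\wto Du_0$ on $\R^n$ because $u_j\to u_0$ in $L^1$. Passing to a
subsequence, assume that $\mathcal F(u_j)$ tends to its lower limit and
that $|Du_j|\wto\Lambda$.

Let $\tau$ be the singular part, with respect to $\Leb$, of the finite
measure $\mu+\Lambda+\sum_{j\ge0}2^{-j}|Du_j|$, and put
\[
\sigma=\Leb|_\Omega+\tau.
\]
Fix a Lebesgue-null Borel set $S$ that carries $\tau$, with
$\partial\Omega\subset S\subset\overline\Omega$. We can write
\[
\mu=\theta\sigma,\qquad\Lambda=\lambda\sigma,\qquad
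Du_j=w_j\sigma\quad(j\ge0)
\]
with Borel densities, where $\theta\ge0$, and $\theta=0$ on
$\partial\Omega$. For $x\in\overline\Omega$ define
\[
G(x,A)=\begin{cases}
\theta(x)\,F\big(x,A/\theta(x)\big)&\text{if }\theta(x)>0,\\
F^\infty(x,A)&\text{if }\theta(x)=0.
\end{cases}
\]
Each $G(\cdot,A)$ is $\sigma$-measurable, since $\mu$ and $\sigma$ have the
same null sets in $\{\theta>0\}$. Each $G(x,\cdot)$ is quasiconvex and
$L$-Lipschitz. By (i) and \eqref{eq:F},
\begin{equation}\label{eq:G}
|G(x,A)|\le M\big(\theta(x)+|A|\big),\qquad
|G(x,A)-F^\infty(x,A)|\le\eps|A|+C_\eps\theta(x).
\end{equation}
The density of $Du_j$ with respect to $\mu$ is $w_j/\theta$. The
$\mu$-singular part of $Du_j$, including the boundary part from (T3), is
the restriction of $w_j\sigma$ to $\{\theta=0\}$. By homogeneity of
$F^\infty$, therefore,
\[
\mathcal F(u_j)=\int_{\overline\Omega}G(x,w_j)\,d\sigma\qquad(j\ge0).
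\]
We have $|G(\cdot,w_j)|\sigma\le M(\mu+|Du_j|)\wto M(\theta+\lambda)\sigma$.
By (T2), along a further subsequence $G(\cdot,w_j)\sigma\wto e\sigma$ for
some $e\in L^1(\sigma)$. As $\overline\Omega$ is compact,
$\mathcal F(u_j)\to\int e\,d\sigma$. It thus suffices to prove that
\begin{equation}\label{eq:goal}
G(x_0,w_0(x_0))\le e(x_0)\qquad\text{for $\sigma$-a.e.\ }x_0.
\end{equation}

\step{Step 2. A common direction, and the choice of $x_0$.}
Apply (T4) to the maps $(u_0,\dots,u_k)\in\BV(\R^n;\R^{N(k+1)})$ for all
$k$. It follows that at $\sigma$-a.e.\ $x\in S$, all rows of all the
matrices $w_j(x)$ are parallel. For $x\in S$, let $\eta(x)$ be the first
nonzero row in the list $w_0(x),w_1(x),\dots$, normalized to length one,
or a fixed unit vector if all rows vanish. Put $\eta=0$ outside $S$. Then
$\eta$ is Borel and
\begin{equation}\label{eq:eta}
w_j(x)\in\R^N\otimes\eta(x)\qquad
\text{for all $j\ge0$ and $\sigma$-a.e.\ }x\in S.
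\end{equation}

Fix $x_0\in\supp\sigma$ that is a Lebesgue point, with respect to $\sigma$,
of $\theta$, $\lambda$, $e$, $w_0$, $\eta$, $\mathbf 1_S$, and of
$G(\cdot,Q)$ for every rational matrix $Q$. If $x_0\in S$, we also require
\eqref{eq:eta} at $x_0$. If $x_0\notin S$, we require
$\nabla u_0(x_0)=w_0(x_0)$ and \eqref{eq:diff} for $u_0$. These conditions
hold at $\sigma$-a.e.\ point. Put
\[
A_0=w_0(x_0),\qquad g=G(x_0,\cdot),\qquad B_r=B(x_0,r).
\]
By \eqref{eq:G}, $g^\infty=F^\infty(x_0,\cdot)$, so both lemmas apply to
$g$.

For a sequence of functions $f_j\in L^1(\sigma)$, write
\[
[f_j]=\limsup_{r\to0}\,\limsup_{j\to\infty}\,
\frac1{\sigma(B_r)}\int_{B_r}f_j\,d\sigma,
\]
where $r$ avoids the countably many radii with $\sigma(\partial B_r)>0$.
By (T2),
\begin{equation}\label{eq:means}
[G(\cdot,w_j)]=e(x_0),\qquad [\,|w_j|\,]=\lambda(x_0),\qquad
[\ell(w_j)]=\ell(A_0)\quad\text{for affine }\ell\colon\M\to\R.
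\end{equation}
Call a function $\kappa\ge0$ \emph{negligible} if
$\int_{B_r}\kappa\,d\sigma=o(\sigma(B_r))$ as $r\to0$. Since
$\lambda(x_0)<\infty$, averaging and letting $\eps\to0$ gives the following
rule.

\begin{quote}
\textbf{Comparison rule.} Let $c$ be a constant. Suppose that for each
$\eps>0$ there are a negligible function $\kappa$ and a neighbourhood of
$x_0$ in which, $\sigma$-a.e.\ and for all $j$,
\[
f_j\le f_j'+c\,\eps\,(1+|w_j|)+\kappa.
\]
Then $[f_j]\le[f_j']$.
\end{quote}
We now prove \eqref{eq:goal} by showing that
$g(A_0)\le[g(w_j)]\le e(x_0)$.

\step{Step 3. Freezing $x$: $[g(w_j)]\le e(x_0)$.}
Fix $\eps>0$. For $x$ near $x_0$, continuity and homogeneity give
$|F^\infty(x,A)-F^\infty(x_0,A)|\le\eps|A|$ for all $A$. Put
$R=2C_\eps\theta(x_0)/\eps$. For such $x$ and for $|A|\ge R$, \eqref{eq:G}
gives
\[
|G(x,A)-g(A)|\le3\eps|A|+C_\eps\big(\theta(x)+\theta(x_0)\big)
\le4\eps|A|+C_\eps|\theta(x)-\theta(x_0)|.
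\]
Choose rational matrices $Q_1,\dots,Q_m$ such that every $A$ with
$|A|\le R$ lies within $\eps$ of one of them. For $|A|\le R$ we then have
\[
|G(x,A)-g(A)|\le2L\eps+\sum_{i=1}^m|G(x,Q_i)-G(x_0,Q_i)|.
\]
The last term in each display is a negligible function of $x$. The
comparison rule yields $[g(w_j)]\le[G(\cdot,w_j)]=e(x_0)$.

\step{Step 4. If $x_0\in S$, then $g(A_0)\le[g(w_j)]$.}
Here $A_0\in V:=\R^N\otimes\eta(x_0)$. Take $P$ from
Lemma~\ref{lem:affine} and put $\ell(A)=g(A_0)+P(A-A_0)$. Fix $\eps>0$. By
$P\le g^\infty$ and \eqref{eq:G}, there is $R$ such that
\[
\ell(A)-g(A)\le2\eps|A|\qquad\text{for }|A|\ge R.
\]
Since $P\le g^\infty\le L|\cdot|$, the function $\ell-g$ is $2L$-Lipschitz.
It is nonpositive on $V$, so
\[
\ell(A)-g(A)\le2L\dist(A,V)\qquad\text{for all }A.
\]
Finally, $\dist(w_j,V)\le|w_j|\,|\eta-\eta(x_0)|$ $\sigma$-a.e. On $S$ this
follows from \eqref{eq:eta}, and outside $S$ it holds because
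$|\eta-\eta(x_0)|=1$ there. Using the first display where $|w_j|\ge R$ and
the second where $|w_j|<R$, we obtain
\[
\ell(w_j)\le g(w_j)+2\eps|w_j|+2LR\,|\eta-\eta(x_0)|.
\]
The last term is negligible. By \eqref{eq:means} and the comparison rule,
$g(A_0)=[\ell(w_j)]\le[g(w_j)]$.

\step{Step 5. If $x_0\notin S$, then $g(A_0)\le[g(w_j)]$.}
Here $x_0\in\Omega$ and $\mathbf 1_S$ is negligible. Hence
\begin{equation}\label{eq:dens}
\frac{\sigma(B_r)}{|B_r|}\to1\quad\text{and}\quad
\frac{\Lambda(B_r)}{|B_r|}\to\lambda(x_0)\qquad\text{as }r\to0.
\end{equation}
Let $f_j=g(w_j)$ outside $S$ and $f_j=g^\infty(w_j)$ on $S$. By
\eqref{eq:G}, $f_j\le g(w_j)+\eps|w_j|+C_\eps\theta(x_0)\mathbf 1_S$, so
the comparison rule gives $[f_j]\le[g(w_j)]$.

Fix $s\in(0,1)$ and let $r$ be so small that $B_r\subset\Omega$. Choose
$\zeta\in C_c^\infty(B_r;[0,1])$ with $\zeta=1$ on $B_{sr}$ and
$|\nabla\zeta|\le2/((1-s)r)$. Put $a(x)=u_0(x_0)+A_0(x-x_0)$ and
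$\varphi=\zeta\,(u_j-a)$. The singular part of $D\varphi$ is
$\zeta w_j\tau$, and $\Leb$-a.e.\ in $B_r$,
\[
A_0+\nabla\varphi=w_j+(1-\zeta)(A_0-w_j)+(u_j-a)\otimes\nabla\zeta.
\]
Since $g$ and $g^\infty$ are $L$-Lipschitz, Lemma~\ref{lem:test} gives
\[
|B_r|\,g(A_0)\le\int_{B_r}f_j\,d\sigma
+L\int_{B_r\setminus B_{sr}}\big(|w_j|+|A_0|\big)\,d\sigma
+\frac{2L}{(1-s)r}\int_{B_r}|u_j-a|\,dx.
\]
Let $j\to\infty$, for $r$ with $\sigma(\partial B_r)=0$. Since
$\overline{B_r}\setminus B_{sr}$ is compact, the upper limit of the middle
integral is at most $(\Lambda+|A_0|\sigma)(B_r\setminus B_{sr})$. The limit
of the last term is $o(r^n)$, by \eqref{eq:diff}. Dividing by $\sigma(B_r)$
and letting $r\to0$, we get from \eqref{eq:dens} that
\[
g(A_0)\le[f_j]+L(1-s^n)\big(\lambda(x_0)+|A_0|\big).
\]
Letting $s\to1$ gives $g(A_0)\le[f_j]\le[g(w_j)]$.

\medskip
Steps 3--5 prove \eqref{eq:goal}, and with it Theorem~\ref{thm}.\qed

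\end{document}
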